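# Realizing unstable coalgebras beyond the simply connected case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc showed that a simply connected unstable coalgebra $K$ is the homology of a space exactly when a sequence of André–Quillen classes vanishes. We identify what these classes detect for every connected $K$ of finite type, and extend the mod $p$ theorem to a class of coalgebras with $K_1\ne0$. We then show that the theorem fails for $\dim K_1=1$, for finite-dimensional $K$, over $\mathbb Q$ and over every $\mathbb F_p$. In particular, we exhibit a connected 19-dimensional graded-commutative $\mathbb Q$-algebra that is not the cohomology ring of any space.

## 1. Introduction

Let $R=\mathbb Q$ or $\mathbb F_p$. Let $K$ be a connected unstable $R$-coalgebra, with dual algebra $K^*$. Blanc [Bl] defines successive classes $\chi_n\in H^{n+2}(K;\Sigma^nK)$. Call $K$ *unobstructed* if they vanish coherently. By [Bl, §5], this holds if and only if some (equivalently, every) cofree cosimplicial resolution of $K$ is the homology of a cosimplicial space.

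### Previous results

The homology of a space is unobstructed. Blanc's Theorem A gives the converse when $K_1=0$ or $K$ has finite projective dimension. Over $\mathbb Q$, every $K$ with $K_1=0$ is realizable (Quillen [Q]; see also Sullivan [Su]).

Biedermann, Raptis and Stelzer [BRS] refined Blanc's theory to a description of the moduli space of realizations. Their passage from cosimplicial spaces to spaces assumes a convergence hypothesis, which they verify for $K_1=0$. The realization theorem of Bachmann and Burklund [BB] for $E_\infty$-coalgebras also assumes simple connectivity.

When $K_1\neq0$, the canonical candidate for a realization can have the wrong homology (Bousfield [Bo], Ivanov–Mikhailov [IM]). There are also obstructions to realizing rational models by complexes with finite skeleta [DPS, PS]. These results leave open whether an unobstructed $K$ is always the homology of *some* space.

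### New results

**Theorem 1.** *Let $K$ be connected and of finite type.*

*(a) For $R=\mathbb F_p$, $K$ is unobstructed if and only if $K^*$ is the cohomology of a pro-$p$ space. For $R=\mathbb Q$, $K$ is always unobstructed.*

*(b) Let $R=\mathbb F_p$, and suppose that the natural map $H^2(BK_1;\mathbb F_p)\to K^2$ is injective. Then $K$ is the homology of a space if and only if it is unobstructed.*

Part (a) is assembled from known convergence results. Part (b) makes no assumption on projective dimension. Its hypothesis is vacuous when $K_1=0$. When $K^1=\mathbb F_pe$, it says that the Bockstein $\beta e$ is nonzero.

Our main theorem shows that the conclusion fails in the first remaining case.

**Theorem 2.** *For $R=\mathbb Q$, and for $R=\mathbb F_p$ with $p$ any prime, there is a finite-dimensional connected unobstructed $K$ with $\dim K_1=1$ that is not the homology of any space.*

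Thus the hypothesis of Theorem A cannot be deleted for any $R$. Also, realizability by a pro-$p$ space, as studied in [DG], is strictly weaker than realizability by a space.

The rational example is explicit. For odd $N\ge3$, take generators of degrees $|\sigma|=1-N$, $|\theta|=N$, $|a|=2N$. Let
$$H_N=\mathbb Q\cdot1\oplus(\theta,a)\ \subset\ \mathbb Q[\sigma,\theta,a]/(\sigma^2,\theta^2,a^5),$$
where $(\theta,a)$ is the ideal. This connected graded-commutative algebra has dimension 19, and $H_N^1=\mathbb Q\,\sigma\theta$.

**Theorem 3.** *No space has rational cohomology ring $H_N$. Moreover, let $C$ be a connected graded-commutative $\mathbb Q$-algebra of finite type with $C^1\neq0$, and let $d\geq1$. Then some finite-dimensional algebra agreeing with $C$ in degrees $\le d$ is not the rational cohomology ring of any space.*

So over $\mathbb Q$, the condition $K_1=0$ is the weakest sufficient condition involving only a bounded range of degrees.

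Theorem 3 contradicts Theorem 1.1 of the preprint [Z] (version of September 25, 2024). That theorem asserts that a minimal Sullivan algebra with finite-type cohomology is a model of its realization. Its proof identifies the chains on an inverse limit of simplicial sets with the inverse limit of the chains, which is not valid. The assertion is also incompatible with [IM].

### Method

In an actual space, cup products of classes with coefficients in $R[[t]]$ take values in *uncompleted* tensor products. We build algebras that force equations solvable only after completion.

Uncompleted tensor products play a similar role in [IM]. The mod $p$ example also uses von Staudt's encoding of addition by incidences and a Mahler functional equation. It is modelled on the Gabrielov–Becker counterexamples to Artin approximation with constraints on the variables.

## 2. Twisted coefficients

Let $Y$ be a connected space and $e\in H^1(Y;R)$.

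- If $R=\mathbb Q$, put $\Gamma=\mathbb Q$ and $[\gamma]=\exp(\gamma t)$.
- If $R=\mathbb F_p$, put $\Gamma=\mathbb Z_p$ and $[\gamma]=(1+t)^\gamma$. In this case we assume $H^2(Y;\mathbb F_p)=0$, and we fix a lift of $e$ to a homomorphism $\pi_1Y\to\Gamma$.

Let $\Lambda$ be $R[[t]]$ or, in the second case, $(\mathbb Z/p^2)[[t]]$. Write $\mathfrak m$ for its maximal ideal. We regard $\Lambda$ as a local system on which $g\in\pi_1Y$ acts by $[e(g)]$.

**Lemma 4.** *(i) If $H^{i+1}(Y;R)=0$, then $H^i(Y;\Lambda)\to H^i(Y;R)$ is onto.*

*(ii) A finite, possibly empty, subset of $H^i(Y;\Lambda)$ whose image spans $H^i(Y;R)$ generates $H^i(Y;\Lambda)$ over $\Lambda$.*

*Proof.* The complex $C^*(Y;\Lambda)$ is complete for the filtration by the $C^*(Y;\mathfrak m^j)$. The graded pieces are the untwisted complexes $C^*(Y;R)\otimes\mathfrak m^j/\mathfrak m^{j+1}$. In (i), every obstruction to lifting a cocycle one more step vanishes. In (ii), a cocycle of filtration $j$ can be pushed to filtration $j+1$ by subtracting an $\mathfrak m^j$-combination of the given cocycles and the coboundary of a cochain of filtration $j$. The corrections converge. ∎

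Put $A=R[[t]]$. Using ordinary tensor products over $R$, define
$$T=(A\otimes A\otimes A)\big/\big([\gamma]\otimes[\gamma]\otimes[\gamma]-1:\gamma\in\Gamma\big).$$
Write $f(t_1),f(t_2),f(t_3)$ for the three images in $T$ of $f\in A$. For a class or form $\xi$ with coefficients in $A$, write $\xi^{(i)}$ for its image under the $i$-th map $A\to T$. A product $\xi^{(1)}\eta^{(2)}\omega^{(3)}$ then has *constant* coefficients $T$.

There is an augmentation $T\to R$. It factors through the homomorphism
$$T\to R[[x,y]],\qquad (t_1,t_2,t_3)\mapsto(x,y,z),\tag{1}$$
where $z=-x-y$ for $R=\mathbb Q$, and $z=(1+x)^{-1}(1+y)^{-1}-1$ for $R=\mathbb F_p$.

## 3. Proof of Theorem 3

For a local system $M$ of $\mathbb Q$-vector spaces, let $\Omega^*(Y;M)$ be the complex of polynomial forms. On a singular $k$-simplex such a form lies in $A_{PL}(\Delta^k)\otimes M$. This functor of $M$ is exact and naturally computes $H^*(Y;M)$; see [Su, Ha]. The usual proof applies, since the Poincaré and extension lemmas survive tensoring with $M$.

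Suppose $H^*(Y;\mathbb Q)=H_N$, and take $e=\sigma\theta$. Every $H^i_N$ has dimension at most one, and it vanishes unless $i\equiv0,1,N,N+1\pmod{2N}$. In particular $H_N^{N+2}=H_N^{2N+2}=0$. Choose closed rational forms $\vartheta,\rho_0,\rho_1$ representing $\theta,a,\sigma a$. Note that $\vartheta^2=0$.

**Step 1.** By Lemma 4(i), some closed form $\alpha'\in\Omega^{N+1}(Y;A)$ lifts the class $\sigma a$. Let $\partial$ be the connecting map of $0\to A\xrightarrow{t}A\to\mathbb Q\to0$.

The classes $[\vartheta\alpha']$ and $\partial a$ reduce, up to sign, to $ea=\sigma\theta a\neq0$. So each generates $H^{2N+1}(Y;A)$. Since $t\,\partial a=0$, there is $\alpha\in\Omega^{2N}(Y;A)$ with
$$d\alpha=t\vartheta\alpha'.$$
Its reduction $\bar\alpha$ is closed and satisfies $\partial[\bar\alpha]=[\vartheta\alpha']\ne0$. Hence $[\bar\alpha]$ is a nonzero multiple of $a$.

**Step 2.** Lemma 4(ii) gives $H^{2N+2}(Y;A)=0$, so $\rho_1\alpha'=d\gamma$ for some form $\gamma$. The forms $\rho_1\alpha+t\vartheta\gamma$ and $\rho_0\alpha'$ are closed, and both reduce to nonzero multiples of $\sigma a^2$. Therefore
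$$\rho_0\alpha'=w(\rho_1\alpha+t\vartheta\gamma)+d\eta$$
for a unit $w\in A$ and a form $\eta$. Put $\varphi=tw$. Multiplying by $t\vartheta$ gives
$$\rho_0\,d\alpha=\varphi\,\vartheta\rho_1\alpha+t\vartheta\,d\eta.\tag{2}$$

**Step 3.** Expand $d(\rho_0\alpha^{(1)}\alpha^{(2)}\alpha^{(3)})$ using (2). The terms containing $d\eta$ are exact, because $\vartheta\alpha^{(i)}\alpha^{(j)}$ is closed. We obtain
$$\big(\varphi(t_1)+\varphi(t_2)+\varphi(t_3)\big)m=0,\tag{3}$$
where
$$m=[\vartheta\rho_1\alpha^{(1)}\alpha^{(2)}\alpha^{(3)}]\in H^{8N+1}(Y;T)\cong T.$$
The augmentation of $m$ is nonzero, since $\sigma\theta a^4\neq0$.

Under (1), $m$ becomes a unit, so $\varphi(x)+\varphi(y)+\varphi(-x-y)=0$. Thus $\varphi$ is odd and additive. Hence $\varphi=ct$ with $c\in\mathbb Q^\times$.

**Step 4.** The element $t$ is transcendental over the field generated by all $\exp(qt)$, $q\in\mathbb Q$. So there is a derivation $D$ of $\mathbb Q((t))$ that vanishes on this field and has $Dt=1$. The formula
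$$\psi(f\otimes g\otimes h)=(f+\epsilon Df)\,g(-t)\,h(0)$$
defines a ring homomorphism $\psi:T\to\mathbb Q((t))[\epsilon]/(\epsilon^2)$.

It sends $m$ to a unit, because modulo $\epsilon$ the image is a power series with nonzero constant term. It sends the first factor of (3) to $c\epsilon\ne0$. This is a contradiction.

**The second assertion.** Take $N>d$ and form the fibre product of $C/C^{>d}$ and $H_N$ along surjections to $H^*(S^1;\mathbb Q)$. It agrees with $C$ in degrees $\le d$ and with $H_N$ in degrees $>d$. The argument above used only a degree-one class $e$ mapping to $\sigma\theta$, and classes of degree $\geq N$. So it applies unchanged. ∎

## 4. A mod $p$ non-realization criterion

In this section $H$ is a finite-dimensional connected unstable $\mathbb F_p$-algebra with $H^1=\mathbb F_pe$ and $H^2=0$. We write $\ker e$ for the annihilator of $e$.

### Frames

In $\mathbb Z^3$ with basis $\varepsilon_0,\varepsilon_1,\varepsilon_2$, put $\lambda_j=\varepsilon_1-j\varepsilon_0$. Let $\mathcal U$ consist of the following direct summands, for $0\le j\le p$:
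$$\langle\varepsilon_0\rangle,\quad \langle\varepsilon_2\rangle,\quad \langle\varepsilon_0+\varepsilon_2\rangle,\quad \langle\lambda_j\rangle,\quad \langle\lambda_j+\varepsilon_2\rangle,$$
$$\langle\varepsilon_0,\varepsilon_1\rangle,\quad \langle\varepsilon_0,\varepsilon_2\rangle,\quad \langle\varepsilon_0,\varepsilon_1+\varepsilon_2\rangle,\quad \langle\lambda_j,\varepsilon_2\rangle,\quad \langle\lambda_j+\varepsilon_2,\varepsilon_0+\varepsilon_2\rangle.$$

A *frame* in $H$ consists of a basis $\varepsilon_0,\varepsilon_1,\varepsilon_2$ of some $H^N$, a class $a\in H^n$, and classes $\tau_U$ for $U\in\mathcal U$. All degrees are even, and we require the following.

- **(F1)** Multiplication by $\tau_U$ maps $H^N$ onto $H^{N+|\tau_U|}$, with kernel $U\bmod p$. For $U\subsetneq V$, multiplication by $\tau_U\tau_V$ maps $H^N$ onto $H^{N+|\tau_U\tau_V|}$, with kernel $V\bmod p$. The Bockstein vanishes in all degrees up to the largest of these.
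- **(F2)** $H^{n+1}=0$, the group $H^{n+N}$ has basis $\varepsilon_0a$, and $\varepsilon_1a=0$, $\varepsilon_2a=\varepsilon_0a$.
- **(F3)** $\tau_U\varepsilon_0a\notin\beta(\ker e)$ for $U=\langle\lambda_0\rangle$ and for $U=\langle\lambda_p\rangle$.

**Lemma 5.** *Suppose $H=H^*(Y;\mathbb F_p)$ has a frame. Then $a$ lifts to a class $\tilde a\in H^n(Y;A)$ satisfying*
$$\varepsilon_1\tilde a=u\,\varepsilon_0\tilde a,\qquad\varepsilon_2\tilde a=v\,\varepsilon_0\tilde a,$$
*where $u\in A$ has order exactly one and $v(0)=1$.*

*Proof.* In the degrees of (F1), cohomology with coefficients $\mathbb Z/p^2$ is free over $\mathbb Z/p^2$ and reduces to $H$. Lift each $\tau_U$ to these coefficients, and let $\tilde U\subset H^N(Y;\mathbb Z/p^2)$ be its annihilator. By (F1), this is a free summand lifting $U\bmod p$.

If $U\subsetneq V$, the annihilator of $\tau_U\tau_V$ is a free summand of rank two containing both $\tilde U$ and $\tilde V$. Hence $\tilde U\subset\tilde V$.

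Lift each $\varepsilon_i$ to a generator of $\widetilde{\langle\varepsilon_i\rangle}$. Call $U$ *standard* if $\tilde U=U\bmod p^2$ in this basis. Among members of $\mathcal U$, two rules hold:

- a plane containing two standard lines that are distinct mod $p$ is standard;
- a line contained in two standard planes that are distinct mod $p$ is standard.

The three coordinate planes are therefore standard. After rescaling the lifts of $\varepsilon_0,\varepsilon_1$ by units congruent to 1, so are $\langle\varepsilon_0+\varepsilon_2\rangle$ and $\langle\varepsilon_1+\varepsilon_2\rangle$. Now
$$\langle\lambda_j+\varepsilon_2\rangle=\langle\lambda_j,\varepsilon_2\rangle\cap\langle\varepsilon_0,\varepsilon_1+\varepsilon_2\rangle,\qquad
\langle\lambda_{j+1}\rangle=\langle\lambda_j+\varepsilon_2,\varepsilon_0+\varepsilon_2\rangle\cap\langle\varepsilon_0,\varepsilon_1\rangle.$$
By induction, every $\langle\lambda_j\rangle$ is standard.

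Take $\Lambda=(\mathbb Z/p^2)[[t]]$. Lemma 4 and (F2) give $\tilde a,u,v$ over $\Lambda$, with $u\in\mathfrak m$ and $v\in1+\mathfrak m$. Choose $c\in\{0,p\}$ with $c\neq u(0)$ in $\mathbb Z/p^2$, and put $U=\langle\lambda_c\rangle$. Since $\tau_U(\varepsilon_1-c\varepsilon_0)=0$, we have
$$(u-c)\,\tau_U\varepsilon_0\tilde a=0.$$

Suppose that $p$ divides the linear coefficient of $u$. Then $u-c$ is $p$ times a unit modulo $\mathfrak m^2$. So $p\,\tau_U\varepsilon_0\tilde a=0$ with coefficients $\Lambda/\mathfrak m^2$.

In the basis $p,t$ of $\mathfrak m/\mathfrak m^2$, the connecting map of
$$0\to\mathfrak m/\mathfrak m^2\to\Lambda/\mathfrak m^2\to\mathbb F_p\to0$$
is $s\mapsto(\beta s,\pm es)$. Hence $\tau_U\varepsilon_0a=\beta s$ for some $s$ with $es=0$. This contradicts (F3). Reducing modulo $p$ finishes the proof. ∎

### A linear system

Fix $\ell\ge2$ prime to $p$. Consider the following system in the unknowns $m,g,h_1,\dots,h_\ell$:
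$$\begin{aligned}(u'-u)g&=(v'-v)m,\\ h_{j+1}&=uh_j\qquad(1\le j<\ell),\\ u'h_1-uh_\ell&=\big((1-u)v'-v\big)m.\end{aligned}\tag{S}$$
Write $(f_0,f_1,f_2)=(1,u,v)$ and $(f'_0,f'_1,f'_2)=(1,u',v')$. Each equation has the form $\sum c_{ijw}f_if'_jw=0$, with integer coefficients, where $w$ runs over the unknowns.

Given classes $\varepsilon_i,\varepsilon_j',\rho_w$, we call $\sum c_{ijw}\varepsilon_i\varepsilon'_j\rho_w$ the *associated class* of the equation.

**Proposition 6.** *Suppose $H$ contains two frames $(\varepsilon_i,a,\tau_U)$ and $(\varepsilon'_i,a',\tau'_U)$, a class $a''$ of even degree with $H^{|a''|+1}=0$, and classes $\rho_w$ of a common even degree. Suppose that all associated classes of (S) vanish, and that*
$$\varepsilon_0\varepsilon_0'\rho_m\,aa'a''\ne0.\tag{4}$$
*Then $H$ is not the cohomology of a space.*

*Proof.* Suppose $H=H^*(Y;\mathbb F_p)$. Take $\tilde a,u,v$ and $\tilde a',u',v'$ from Lemma 5, and lift $a''$ by Lemma 4. Choose a homology class $\zeta$ on which (4) takes the value 1. For each unknown $w$, set
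$$w=\big\langle\varepsilon_0\varepsilon'_0\rho_w\,\tilde a^{(1)}\tilde a'^{(2)}\tilde a''^{(3)},\zeta\big\rangle\in T.$$
Replacing $\varepsilon_0\varepsilon'_0$ by $\varepsilon_i\varepsilon'_j$ multiplies this value by $f_i(t_1)f_j'(t_2)$. So (S) holds in $T$, with $u,v$ evaluated at $t_1$ and $u',v'$ at $t_2$. The element $m$ has augmentation 1. Eliminating $h_2,\dots,h_\ell$ gives
$$(u'-u^\ell)h_1=\delta m,\qquad\delta=(1-u)v'-v.\tag{5}$$

*Transcendence.* Write $v=F(u)$ and $v'=F'(u')$ with $F,F'\in\mathbb F_p[[s]]$. Under (1), the elements $u,u'$ become coordinates and $m$ becomes a unit. The first equation of (S) gives $F=F'$. Then (5) gives
$$F(s)=(1-s)F(s^\ell),\qquad F(0)=1.$$

Suppose $F$ has a monic minimal polynomial $P(s,X)$ of degree $d\geq1$ over $\mathbb F_p(s)$. The polynomial $(1-s)^dP(s^\ell,X/(1-s))$ is also monic of degree $d$ and kills $F$, so it equals $P$. The nonzero constant coefficient $b$ of $P$ therefore satisfies $b(s)=(1-s)^db(s^\ell)$.

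Since $p\nmid\ell$, the functions $b(s)$ and $b(s^\ell)$ have the same order at $s=1$. This forces $d=0$, a contradiction. Thus $v'$ is transcendental over $\mathbb F_p(u')$.

*Flatness.* Put $k=\mathbb F_p((t))$ and
$$D=k\otimes_{\mathbb F_p(s)}k,\qquad T'=D\otimes_{\mathbb F_p[\Gamma]}k.$$
In $D$, the element $s$ maps to $u^\ell$ on the left and to $u'$ on the right. In $T'$, an element $\gamma\in\Gamma$ maps to $[\gamma]\otimes[\gamma]\in D$ and to $[-\gamma]\in k$. There is an evident map $T\to T'$, and (5) gives $\delta m=0$ in $T'$.

The ring $D$ is free over $k\otimes_{\mathbb F_p(s)}\mathbb F_p(u',v')$. This subring is a localization of the polynomial ring $k[v']$, and $\delta$ is nonzero in it. Hence $\delta$ is a nonzerodivisor in $D$.

The group ring $\mathbb F_p[\Gamma]$ embeds in $\mathbb F_p[[\mathbb Z_p]]=A\subset k$, and a field is flat over any subring. So $T'$ is flat over $D$, and $\delta$ is a nonzerodivisor in $T'$. It follows that $m=0$ in $T'$.

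On the other hand, solve $u'(y)=u(x)^\ell$ for a power series $y(x)$. It has order $\ell$, so the series $z$ of (1) has order 1. As $x,y,z$ are all nonzero, substitution defines a homomorphism $T'\to\mathbb F_p((x))$. It sends $m$ to a series with constant term 1. This is a contradiction. ∎

## 5. Finite support in pro-$p$ spaces

A *pro-$p$ space* is a pro-object in the $\infty$-category of $p$-finite spaces; see [Mo, DG, Lu]. Its homotopy and homology groups are inverse limits, and its cohomology is a direct limit. Coefficients are $\mathbb F_p$ unless indicated.

Inverse limits of finite groups are exact. Hence the long exact sequences, the Hurewicz theorem, the Serre spectral sequence and the Künneth theorem (with $\hat\otimes$) all hold. Pushouts have Mayer–Vietoris sequences. We identify finite complexes with their completions.

The homotopy limit $|X|$ of a pro-$p$ space $X$ is an ordinary space with the same homotopy groups. Its homology may differ from that of $X$. The next lemma replaces the fact that singular homology classes have compact support.

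**Lemma 7.** *Let $S^1\to Z$ be a 2-connected map of pro-$p$ spaces. Suppose $q\ge3$ and $H_i(Z)$ is finite for $i\le q$. Let $0\neq\xi\in H^d(Z)$ with $d\le2q-3$. Then there is a $q$-connected map $X\to Z$ such that $H^*(X)$ is finite-dimensional and $\xi$ is nonzero on $X$.*

*Proof.* **(a)** If $F$ is a $(q-1)$-connected pro-$p$ space, then $H_j(|F|)\cong H_j(F)$ for $j\le2q-3$.

To see this, write $F$ as a limit of $(q-1)$-connected $p$-finite spaces. For these spaces and for $|F|$, use the Atiyah–Hirzebruch spectral sequence
$$H_i(H\mathbb F_p;\pi^s_b(-))\Rightarrow\tilde H_{i+b}(-).$$
Freudenthal's theorem gives $\pi_b^s=\pi_b$ for $b\le2q-2$. The spectrum $H\mathbb F_p$ has finite type, so $H_i(H\mathbb F_p;-)$ commutes with inverse limits of finite groups. The $E^2$-terms therefore agree through total degree $2q-2$, which proves (a).

**(b)** There is a $q$-connected map $X_0\to Z$, where $X_0$ is obtained from $S^1$ by attaching finitely many cells.

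Indeed, suppose $X'\to Z$ is $(i-1)$-connected, with $X'$ of this form and $3\le i\le q$. The compact $\mathbb Z_p[[t]]$-module $\pi_i(Z,X')$ has finite quotient $H_i(Z,X')$ modulo $(p,t)$. It is finitely generated by Nakayama's lemma. Attach one cell for each generator.

**(c)** Consider the $\infty$-category of factorizations $X_0\to X\to Z$ with $H_*(X)$ finite and $H_i(X,X_0)=0$ for $i\le q$. Both maps in such a factorization are $q$-connected. This category has an initial object and pushouts, so it is filtered.

We have $\operatorname{colim}\pi_*X=\pi_*Z$. Surjectivity above degree $q$ follows by wedging on a sphere. Injectivity in degrees $\geq q$ follows by attaching a cell.

Let $F_X$ be the fibre of $X_0\to X$, and define $F_Z$ likewise. These fibres are $(q-1)$-connected, and $\operatorname{colim}|F_X|\simeq|F_Z|$. By (a),
$$\operatorname{colim}H_j(F_X)=H_j(F_Z)\qquad(j\le2q-3).$$

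Now compare the relative Serre spectral sequences
$$H_i(X;\tilde H_j(F_X))\Rightarrow H_{i+j+1}(X,X_0)$$
with the one for $Z$. A nonzero term with $i+j\le2q-3$ has $i<q$, so it can be computed on $X_0$. Since $X_0$ has finitely many cells, this computation commutes with the filtered colimit of coefficients.

Thus $\operatorname{colim}H_d(X,X_0)\to H_d(Z,X_0)$ is onto, and hence so is $\operatorname{colim}H_d(X)\to H_d(Z)$. Choose $X$ carrying a homology class on which $\xi$ is nonzero. ∎

## 6. The mod $p$ example

**Proposition 8.** *There is a pro-$p$ space whose cohomology satisfies all the hypotheses of Proposition 6, including the standing assumptions of §4.*

### 6.1. The base

Let $W=\bigvee^3S^{10}$ and $W'=\bigvee^3S^{20}$, with cohomology bases $\varepsilon_i$ and $\varepsilon_i'$. Choose distinct numbers $r$, $r_U$, $r'_U$ (for $U\in\mathcal U$) of the form $100\cdot2^i$.

For each $U$, choose a wedge of 10-spheres $W_U$ and a map $W_U\to W$ inducing $\mathbb Z^3\to\mathbb Z^3/U$ on $H^{10}$. For $U\subsetneq V$, choose a factorization $W_V\to W_U\to W$. Using homotopy pushouts over $W$, perform two rounds of attachments:

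1. Attach $W_U\times S^{r_U}$ to $W$ along $W_U$, for each $U$.
2. Attach $W_V\times S^{r_U}\times S^{r_V}$ along $W_V\times(S^{r_U}\vee S^{r_V})$, for each $U\subsetneq V$.

Call the result $B_1$. It retracts to $W$. Construct $B_1'$ from $W'$ and the $r'_U$ in the same way.

Next let $P=W\times W'\times\bigvee_wS^r_w$, where $w$ runs over the unknowns of (S). Let $\rho_w$ be the class of $S_w^r$. Choose an integral basis of $H_{r+30}(P;\mathbb Z)$, part of which reduces to a basis of the mod $p$ annihilator of the associated classes. Take this basis as the top cells of $P$, and let $C\subset P$ retain only the top cells in that part. The associated classes then span $H^{r+30}(P,C)$, and they vanish on $C$.

Put $B=B_1\cup_WC\cup_{W'}B_1'$. This simply connected finite complex has only even cells, and it retracts to $W\times W'$. Its cells outside $W\times W'$ have dimension at least 100, and different attachments contribute in different degrees. Consequently the sphere classes $\tau_U$ and $\tau_U'$ satisfy (F1) in $H^*(S^1\times B)$, and the associated classes vanish there.

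### 6.2. The twisted classes

Fix an even $n\ge\dim B+100$. Put
$$F(t)=\prod_{j\ge0}(1-t^{\ell^j}),\qquad(f_0,f_1,f_2)=(1,t,F(t)).$$
The higher homotopy groups of the pro-$p$ space $(S^1\times W)\vee S^n$ are $\mathbb Z_p[[t]]$-modules, with the generator of $\pi_1$ acting by $1+t$. Let $\iota_i$ be the spheres of $W$, and let $\alpha$ be the $n$-sphere.

Form $L$ by attaching a cell $\theta$ along the sum of Whitehead products $\sum_i[\iota_i,f_i\alpha]$. Then $L$ retracts to $S^1\times W$. With $\theta$ suitably oriented, its universal cover satisfies
$$H_*(\tilde L;\mathbb Z_p)=H_*(W;\mathbb Z_p)\oplus\mathbb Z_p[[t]]\alpha\oplus\mathbb Z_p[[t]]\theta,\qquad\varepsilon_i\cap\theta=f_i\alpha.\tag{6}$$
The cap product formula follows by naturality from the connected sum of three copies of $S^{10}\times S^n$, which maps to $\tilde L$ by construction.

Define $L',\alpha',\theta'$ in the same way from $W'$ and $S^{n+2}$. Let $L''=S^1\vee S^{n+4}$, with sphere $\alpha''$. Put
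$$Z_0=L\times_{S^1}L'\times_{S^1}L'',\qquad Z=Z_0\times_{W\times W'}B.$$
Let $a,a',a''\in H^*(Z)$ be the pullbacks of the classes dual to $\alpha,\alpha',\alpha''$.

The map $Z\to S^1\times B$ is $n$-connected. So $S^1\to Z$ is 2-connected, $H^1(Z)=\mathbb F_pe$, and $H^2(Z)=0$. Also, (F1) and the vanishing of the associated classes hold in $Z$.

We have $\tilde Z_0=\tilde L\times\tilde L'\times\tilde L''$. In degrees $n\le i<2n$, its homology is finitely generated and free over $\mathbb F_p[[t]]$, and it is concentrated in even degrees. The only generator in degree $n+10$ is $\theta$, and the only one in degree $n+22$ is $\theta'$. The Wang sequence and (6) give (F2) for both $a$ and $a'$ in $Z_0$, and they give $H^{n+5}(Z_0)=0$.

The fibre of $Z\to B$ has no homology in degrees $1<i<n$. By the relative Serre spectral sequence, $H_i(Z,Z_0)=0$ for $\dim B+1<i<n+100$. So (F2) and $H^{n+5}=0$ hold in $Z$ too.

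Finally, the fibre of $Z\to Z_0$ is simply connected with homology of finite type. Hence $H_i(Z)$ is finite for $i<2n$.

### 6.3. Conditions (F3) and (4)

We use the following observation twice. Suppose $P_1$ is obtained from a simply connected finite complex $P_0$ by attaching finitely many $d$-cells. Let $E\to P_1$ have fibre $\Phi$, and let $M$ be a finite $p$-primary local system on $E$. The relative Serre spectral sequence has a single column, so
$$H_{d+i}(E,E|_{P_0};M)\cong\operatorname{Hom}\big(H^d(P_1,P_0;\mathbb Z),H_i(\Phi;M)\big).$$
Thus a class $\zeta\in H_{d+i}(E;M)$ determines elements $\zeta_\kappa\in H_i(\Phi;M)$, one for each $\kappa\in H^d(P_1,P_0;\mathbb Z)$. The image of $\zeta_\kappa$ in $H_i(E;M)$ is $\kappa\cap\zeta$. The class $\zeta$ lifts to $E|_{P_0}$ exactly when all the $\zeta_\kappa$ vanish.

**Condition (F3).** Let $c\in\{0,p\}$ and $U=\langle\lambda_c\rangle$. Let $M=\mathbb Z/p^2$, with $t$ acting by $c$. Apply the observation to $L\to W$, the pair $(W,W_U)$, and $\theta\in H_{n+10}(L;M)$.

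Here $H_n(\Phi;M)=M\alpha$ injects into $H_n(L;M)$. The relative cohomology of the pair is generated by $\lambda_c$, and $\lambda_c\cap\theta=(t-c)\alpha=0$. So $\theta$ lifts to $L|_{W_U}$.

Multiply the lift by $[S^{r_U}]$ and map it to $Z$. We get a class in $H_*(Z;M)$ whose mod $p$ reduction pairs to 1 with $\tau_U\varepsilon_0a$. Such a reduction annihilates the image of the Bockstein of the dual local system. That Bockstein is $\beta$ plus multiplication by a multiple of $e$, so its image contains $\beta(\ker e)$. This proves (F3). The primed case is identical.

**Condition (4).** In $\mathbb F_p[[x,y]]$, take $u=x$, $u'=y$, $v=F(x)$ and $v'=F(y)$. Then (S) has the solution
$$m=1,\qquad g=\frac{F(y)-F(x)}{y-x},\qquad h_j=x^{j-1}(1-x)\frac{F(y)-F(x^\ell)}{y-x^\ell}.$$

Let $E=\tilde L\times\tilde L'\times\bigvee_wS_w^r$, which maps to $P$. By the completed Künneth theorem, its homology is an $\mathbb F_p[[x,y]]$-module, where $x$ and $y$ act as $t$ on the first and second factors. Using the solution above, put
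$$\zeta=\sum_ww(x,y)\cdot\theta\times\theta'\times[S^r_w].$$
By (6) and (S), $\kappa\cap\zeta=0$ for every associated class $\kappa$.

The fibre of $E\to P$ is $\Phi_1\times\Phi_2$, where $\Phi_1$ and $\Phi_2$ are the fibres of $\tilde L\to W$ and $\tilde L'\to W'$. Each of these two retractions kills $\zeta$. So the elements $\zeta_\kappa$ for the pair $(P,C)$ lie in the degree $2n+2$ part of $\tilde H_*(\Phi_1)\hat\otimes\tilde H_*(\Phi_2)$.

By connectivity, that group is $\mathbb F_p[[x,y]]\,\alpha\times\alpha'$, which injects into $H_*(E)$. Hence all $\zeta_\kappa$ vanish, and $\zeta$ lifts to $E|_C$.

Multiply the lift by $\alpha''$ and apply the map $E|_C\times\tilde L''\to Z$. On the resulting class, $\varepsilon_0\varepsilon'_0\rho_maa'a''$ takes the value $m(0,0)=1$. This proves (4) in $Z$.

### 6.4. Passing to finite cohomology

Apply Lemma 7 to the class (4), with $q=2n-1$. Its degree is $3n+r+36\le2q-3$. The resulting $X$ has finite-dimensional cohomology, and (4) holds in it. Every other condition concerns degrees below $q$, where $H^*(X)=H^*(Z)$. This proves Proposition 8. ∎

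## 7. Proofs of Theorems 1 and 2

**Theorem 1(a).** Suppose first that $K^*=\operatorname{colim}H^*(X_j;R)$ for a tower of pointed connected spaces with finite-type homology. Then $\{H_*X_j\}$ is degreewise pro-isomorphic to $K$.

Let $R(-)$ be the Bousfield–Kan monad [BK], and let $G$ be the cofree unstable coalgebra monad. They satisfy $\pi_*RX=\tilde H_*X$ and $H_*RX=GH_*X$. Put
$$Q^s=\operatorname{holim}_jR^{s+1}X_j.$$
Each degree of $G(-)$ depends on only finitely many degrees of its argument, so $G$ preserves degreewise pro-isomorphisms. By induction on $s$, the towers $\{\pi_iR^{s+1}X_j\}$ are pro-constant. Hence $Q^s$ is a product of Eilenberg–Mac Lane spaces with the limiting homotopy groups, and
$$H_*Q^\bullet=\lim_jH_*R^{\bullet+1}X_j=G^{\bullet+1}K.$$
This is the standard cofree resolution of $K$, so $K$ is unobstructed.

A connected pro-$p$ space with countable cohomology supplies such a tower, chosen from its defining diagram. Over $\mathbb Q$, write the minimal model of $(K^*,0)$ as an increasing union of finitely generated Sullivan algebras. Each of these has the same cohomology as its realization [Su, Theorem 8.1], so their realizations form such a tower.

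Conversely, let $K$ be unobstructed over $\mathbb F_p$. Realize its standard resolution by a cosimplicial space $Q^\bullet$, and let $X$ be the totalization of its completion in pro-$p$ spaces.

The cochain functor takes limits of pro-$p$ spaces to colimits of $E_\infty$-algebras. This is the Eilenberg–Moore theorem for $p$-finite spaces together with the definition on cofiltered limits [Lu]; compare [Sh]. Thus $C^*(X)$ is the geometric realization of $C^*(Q^\bullet)$. The skeletal spectral sequence has $E^2$-term $K^*$, concentrated in filtration zero. The edge map is induced by $X\to Q^0$, so $H^*(X)\cong K^*$ as unstable algebras. ∎

**Theorem 1(b).** Necessity is Blanc's result. For sufficiency, take $X$ from (a). Put $\pi=\pi_1X$, and let $\Phi$ be its Frattini subgroup, so that $\pi/\Phi=K_1$. The five-term sequence identifies $H^1(\Phi)^\pi$ with the kernel of $H^2(BK_1)\to H^2(\pi)$. By hypothesis this kernel is zero. Hence $\Phi=1$, and $\pi$ is finite.

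The module $\mathbb F_p[\pi]$ has a finite filtration with trivial quotients, so $H^*(\tilde X)$ has finite type. By the Hurewicz theorem and induction up the Whitehead tower, the higher homotopy groups of $X$ are finitely generated $\mathbb Z_p$-modules. Eilenberg–Mac Lane spaces on such modules have the same discrete and continuous mod $p$ cohomology. Induction up the Postnikov tower gives $H^*(|X|)=H^*(X)=K^*$. ∎

**Theorem 2.** For $R=\mathbb Q$, take the dual of $H_3$. For $R=\mathbb F_p$, take the homology of the pro-$p$ space of Proposition 8. Both are unobstructed by Theorem 1(a). Neither is the homology of a space, by Theorem 3 and Proposition 6 respectively. ∎
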